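\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,esint}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\ep{\varepsilon}
\def\fb{\partial\{u>0\}}
\def\ls{\lambda^*}
\def\lmin{\lambda_{\min}}
\def\lmax{\lambda_{\max}}
\def\LL{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Flat free boundaries for the $p(x)$-Laplacian with borderline data]{Optimal regularity of flat interfaces in a free boundary problem for the $p(x)$-Laplacian with borderline data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free boundary problem, variable exponent, Dini continuity, Lorentz spaces, regularity of the free boundary.
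\\ \indent 2020 {\it Mathematics Subject Classification.} 35R35, 35B65, 35J60, 35J70}

\begin{abstract}
We consider the one phase problem $\Delta_{p(x)}u=f$ in $\{u>0\}$, $|\nabla u|=\ls(x)$ on $\fb$. We show that flat free boundaries are $C^1$ as soon as $p$ and $\ls$ are Dini continuous and $f$ belongs to the Lorentz space $L^{N,1}$. If $p\in C^{\alpha_p}$, $\ls\in C^{\alpha^*}$ and $f\in L^m$ with $m>N$, they are $C^{1,\alpha}$ with $\alpha=\min\{\alpha_p,\alpha^*,1-N/m\}$. Examples show that each of the three assumptions, and each of the three exponents, is sharp. Flatness is required on one side only, and the estimates are uniform without any density or nondegeneracy condition.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with nonnegative solutions, in a domain $\Omega\subset\R^N$ with $N\ge2$, of
\begin{equation}\label{P}\tag{$P(f,p,\ls)$}
\begin{cases}
\Delta_{p(x)}u:=\dv(|\nabla u|^{p(x)-2}\nabla u)=f&\text{in }\{u>0\},\\
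u=0,\ |\nabla u|=\ls(x)&\text{on }\fb .
\end{cases}
\end{equation}
The operator comes from the theory of electrorheological fluids. The free boundary condition arises in the high activation energy limit of flame propagation models \cite{LW2} and in minimization problems of Alt--Caffarelli type \cite{FBMW}.

Lederman and Wolanski \cite[Theorems 4.1--4.4]{LW} proved that the free boundary of a weak solution is $C^{1,\alpha}$, for some $\alpha>0$, near every flat point. They assume that $\ls$ is H\"older continuous, $p\in W^{1,\infty}\cap W^{2,q}$ and $f\in L^\infty\cap W^{1,q}$, with $q>\max\{1,N/2\}$. The size of their neighborhood depends on the particular solution, unless the zero set has positive density or the solution is flat at all scales.

Here we determine how much regularity of the data is needed. We prove that flat free boundaries are $C^1$, and that $u$ is $C^1$ up to them, if
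\begin{equation}\label{dini}
p\text{ and }\ls\text{ are Dini continuous}\qquad\text{and}\qquad f\in L^{N,1}(\Omega)
\end{equation}
(Theorems \ref{two}, \ref{main} and \ref{red}). The same estimate shows that they are $C^{1,\alpha}$ if
\begin{equation}\label{holder}
p\in C^{\alpha_p},\quad \ls\in C^{\alpha^*},\quad f\in L^m,\qquad \alpha=\min\{\alpha_p,\alpha^*,1-N/m\}\in(0,1)
\end{equation}
(Corollary \ref{hold}). In Theorem \ref{main} flatness only means, as in \cite{LW}, that $u$ vanishes on one side of a thin strip. The admissible radii depend on $u$ only through an upper bound for $u$.

These results are sharp (Theorem \ref{sharp}). The Dini condition cannot be replaced by any concave non-Dini modulus, either for $p$ or for $\ls$. The space $L^{N,1}$ cannot be replaced by $L^{N,t}$ for any $t>1$. None of the three entries of the minimum in \eqref{holder} can be increased.

\medskip

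The regularity theory of flat free boundaries starts with Alt and Caffarelli \cite{AC}. Their method was carried over to quasilinear operators in \cite{ACF,DP,FBMW} and then in \cite{LW}. De Silva \cite{D} found another method, based on comparison and compactness. It was applied to linear equations in divergence form with H\"older coefficients in \cite{DFS}, and to the $p$-Laplacian in \cite{LR}.

Besides \cite{LW}, the closest work is that of Ferrari and Lederman \cite{FL1,FL2}. They proved that viscosity solutions of \ref{P} which are flat on both sides have $C^{1,\alpha}$ free boundaries, for some $\alpha>0$. They assume that $p\in C^1$, that $f$ is continuous and bounded, and that $\ls$ is H\"older continuous. These are also the assumptions in the recent survey \cite{FJL}. Both \cite{LW} and \cite{FL1} use the nondivergence form of the operator, which contains $\nabla p$.

Conditions like \eqref{dini} are the familiar borderline for interior gradient continuity when $p$ is constant, see \cite{BKM}. For variable exponents the known modulus condition in the interior is the stronger log-Dini one, see \cite{B}. We are not aware of an earlier proof that flat free boundaries are $C^1$ under \eqref{dini}, even for $p\equiv2$.

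\medskip

We follow the improvement of flatness scheme of \cite{D}. As in \cite{DS}, comparison is only used at a macroscopic scale. The main difficulty is the following. If the data have modulus $\omega$, freezing the coefficients at scale $r$ changes the slope of a barrier by $\int_0^r\omega(t)\,dt/t$, and these errors need not be summable over dyadic scales.

We therefore construct barriers that satisfy the equation exactly and have exactly constant slope on their free boundary. They are found by a fixed point argument in the hodograph variables of \cite{KN}, in which the position of first contact with $u$ is one of the unknowns. The quadratic term in the boundary condition is controlled by a square function estimate in the spirit of \cite{Do}.

\medskip

The paper is organized as follows. Section 2 contains the notion of solution and some interior estimates. The barriers are constructed in Section 3. In Section 4 we study solutions near flat points, and in Section 5 we prove the regularity theorems. Section 6 contains the examples, and Section 7 an application to a singular perturbation problem.

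\subsection{Assumptions}
We always assume that
\[
1<p_{\min}\le p(x)\le p_{\max}<\infty,\qquad 0<\lmin\le\ls(x)\le\lmax<\infty .
\]
We fix $s$ and $q$, depending only on $N$ and $p_{\min}$, with
\[
1<s\le p_{\min},\qquad s<\frac N{N-1},\qquad \frac Ns<q<N .
\]
In particular $s<2$ and $q>N/2$. We also fix $\gamma\in(0,1)$. A constant is \emph{universal} if it depends only on $N,p_{\min},p_{\max},\lmin,\lmax$ and $\gamma$.

\begin{defi}
A \emph{gauge} for the data in $\Omega$ is a function $\delta:(0,1]\to(0,\infty)$ such that
\begin{equation}\label{g1}
\delta(t)\le\max\{t/r,r/t\}^\gamma\,\delta(r),\qquad D(r):=\int_0^r\delta(t)\,\frac{dt}t<\infty,
\end{equation}
and such that, for every ball $B$ of radius $r\le1$,
\begin{equation}\label{g2}
\osc_{B\cap\Omega}p+\osc_{B\cap\Omega}\ls+r^{1-N/q}\|f\|_{L^q(B\cap\Omega)}\le\delta(r).
\end{equation}
We set $D(r)=D(1)$ for $r>1$.
\end{defi}

\emph{In Sections 2--5 the only further assumption is that the data have a gauge.} Under \eqref{holder} we can take $\gamma=\alpha$ and $\delta(r)=Lr^\alpha$, with $L$ depending on the norms of the data.

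Under \eqref{dini} there is a gauge for every $\gamma$. Indeed, \eqref{dini} means that $p$ and $\ls$ have a nondecreasing modulus $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$, and that the decreasing rearrangement $f^*$ satisfies $\int_0^\infty t^{1/N-1}f^*(t)\,dt<\infty$. Then \eqref{g2} holds for
\[
\delta_0(r)=2\omega(2r)+Cr^{1-N/q}\int_0^{|B_r|}t^{1/q-1}f^*(t)\,dt .
\]
Since $q<N$, Fubini's theorem gives $\int_0^2\delta_0(r)\,dr/r<\infty$. Moreover $\delta_0(t)\le C\int_t^{2t}\delta_0(r)\,dr/r$. By Fubini's theorem again,
\[
\delta(r)=r^\gamma+\sup_{0<t\le1}\min\{t/r,r/t\}^\gamma\delta_0(t)
\]
is a gauge.

We will use the following facts freely. First, $\delta\le D$ and $\sum_{k\ge0}\delta(\theta^kr)\le C_\theta D(r)$ for $0<\theta<1$. Second, adding $cr^\gamma$ to a gauge, with $c\ge0$, gives a gauge. Third, $u(x_0+\rho x)/\rho$ solves a problem of the same type with gauge $\delta(\rho\,\cdot)$, if $\rho\le1$.

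\subsection{Preliminaries on solutions to the $p(x)$-Laplacian}
By \eqref{g2}, the oscillation of $p$ on a ball of radius $r<1$ is at most $D(1)/\log(1/r)$. So $p$ is log-H\"older continuous, and we refer to \cite{DHHR} for the spaces $W^{1,p(\cdot)}$.

Put $\mathbf a(x,\xi)=|\xi|^{p(x)-2}\xi$. A solution of $\Delta_{p(x)}u=f$ in an open set is a continuous function in $W^{1,p(\cdot)}_{\rm loc}$ with $\dv\mathbf a(x,\nabla u)=f$ in the sense of distributions. The comparison principle holds because $\mathbf a$ is strictly monotone.

We will use Wolanski's Harnack inequality \cite[Theorem 2.1]{Wo}. If $0\le u\le M$ solves the equation near $\overline{B_{4r}(x)}$ and $4r\le1$, then
\begin{equation}\label{harnack}
\sup_{B_r(x)}u\le C\big(\inf_{B_r(x)}u+r\big),\qquad C=C(N,p_{\min},p_{\max},M,D(1)).
\end{equation}
It implies interior H\"older estimates with the same dependence. For constant $p_0$ we use the interior $C^{1,\beta}$ estimates for $p_0$-harmonic functions, and their smoothness where the gradient does not vanish.

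\subsection{Notation}
\begin{itemize}
\item $x=(x',x_N)$, $\HH=\{x_N>0\}$, and $\partial\HH$ is identified with $\R^{N-1}$.
\item $B_r^+(x)=B_r(x)\cap\HH$, and $B_r'(x')$ is a ball in $\R^{N-1}$.
\item $v_N=\partial v/\partial x_N$, and $\nabla'v$ is the gradient in $x'$.
\item $t\vee r=\max\{t,r\}$ and $v^+=v\vee0$.
\item $c$ and $C$ are positive universal constants, unless otherwise stated.
\end{itemize}

\section{Solutions to the free boundary problem $P(f,p,\ls)$}

We work with the viscosity formulation of the free boundary condition, as in \cite{D,FL1}.

\begin{defi}\label{sol}
A continuous function $u\ge0$ is a \emph{solution} of \ref{P} in $\Omega$ if the following hold.
\begin{enumerate}
\item $\Delta_{p(x)}u=f$ in $\Omega\cap\{u>0\}$.
\item Let $z\in\Omega\cap\fb$, and let $\varphi$ be smooth near $z$, with $\varphi(z)=0$ and $\nabla\varphi(z)\ne0$. If $\varphi^+\le u$ near $z$, then $|\nabla\varphi(z)|\le\ls(z)$. If $\varphi^+\ge u$ near $z$, then $|\nabla\varphi(z)|\ge\ls(z)$.
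\end{enumerate}
\end{defi}

\begin{rema}\label{weak}
Every weak solution in the sense of \cite[Definition 2.2]{LW} is a solution, and only two of the four conditions in that definition are needed for this. The first says that $u\in W^{1,p(\cdot)}(\Omega)$ is continuous, nonnegative and satisfies (1). The fourth says that, at each free boundary point $z$,
\[
\limsup_{x\to z,\ u(x)>0}|\nabla u(x)|\le\ls(z),\qquad
\limsup_{x\to z,\ u(x)>0}\frac{u(x)}{\dist(x,B)}\ge\ls(z),
\]
the latter whenever a ball $B\subset\{u=0\}$ has $z\in\partial B$.

By the first inequality, $u$ has Lipschitz constant at most $\ls(z)+o(1)$ in small balls around $z$. This gives the first half of (2). If $\varphi^+\ge u$, there is a ball $B\subset\{\varphi<0\}$ as above, and $u\le(|\nabla\varphi(z)|+o(1))\dist(\cdot,B)$ near $z$. This gives the second half.
\end{rema}

The next lemma compares a solution of the equation with a function whose gradient does not vanish. Although the operator is degenerate or singular, the error is linear in the data.

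\begin{lemm}\label{int}
Let $U\subset B_1$ be open and let $u\in C(\overline U)$ solve $\Delta_{p(x)}u=f$ in $U$. Let $p_0\in[p_{\min},p_{\max}]$ and $0<\ep\le1$ satisfy $\sup_U|p-p_0|+\|f\|_{L^q(U)}\le\ep$. Let $\phi\in C^2(\overline U)$ satisfy $M^{-1}\le|\nabla\phi|\le M$ and $\Delta_{p_0}\phi\le0$. Put $W=(u-\phi)/\ep$. Then the following hold, with constants that also depend on $M$.
\begin{enumerate}
\item If $W\le0$ on $\partial U$, then $W\le C$ in $U$.
\item If $U=B_1$ and $|W|\le M_1$, then $\|\nabla W\|_{L^s(B_{1/2})}\le C(M_1)$. If in addition $|\{W>0\}|\le c(M_1)$, then $W\le1$ in $B_{1/2}$.
\end{enumerate}
The same statements hold for $-W$ if $\Delta_{p_0}\phi\ge0$.
\end{lemm}

\begin{proof}
The field $\mathbf b=(\mathbf a(x,\nabla u)-|\nabla\phi|^{p_0-2}\nabla\phi)/\ep$ satisfies $\dv\mathbf b\ge f/\ep$. Put $t=|\nabla W|$, $g=t(1+\ep t)^{p(x)-2}$ and $n=2\vee p_{\max}$. For $t\ge1$ we have $ct^{s-1}\le g\le Ct^{n-1}$. Since $|\nabla u|+|\nabla\phi|$ is comparable to $1+\ep t$, the standard inequalities for $\mathbf a$ give
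\[
\mathbf b\cdot\nabla W\ge c\,tg-C,\qquad|\mathbf b|\le C(g+1).
\]
Let $V=(W-l)^+$ with $l\in\R$. We test with $\zeta^nV$, where $0\le\zeta\le1$ and $\zeta V$ has compact support in $U$. Put $Y=V|\nabla\zeta|$. Distinguishing the cases $\kappa\zeta t\ge Y$ and $\kappa\zeta t<Y$, we find
\[
\zeta^{n-1}gY\le\kappa\zeta^ntg+C_\kappa(1+Y^n).
\]
For small $\kappa$ we obtain
\begin{equation}\label{cacc}
\int\zeta^n|\nabla V|^s\le C\int_{\{\zeta V>0\}}\Big(1+(V|\nabla\zeta|)^n+\frac{|f|}\ep V\Big).
\end{equation}
Let $s^*=Ns/(N-s)$. The condition $q>N/s$ means that $1-1/q>s/s^*$.

For (1), take $\zeta=1$ and $l>0$, and let $A_l=\{W>l\}$. Then
\[
\|V\|_{L^{s^*}}^s\le C|A_l|+C\|V\|_{L^{s^*}}|A_l|^{1-1/q-1/s^*}.
\]
Hence $(l'-l)^{s^*}|A_{l'}|\le C|A_l|^\beta$ for $l'>l$, with some $\beta>1$. Stampacchia's iteration lemma gives (1).

For (2), the gradient bound is \eqref{cacc} with $l=-M_1$. For $0\le l<l'$ and $\frac12\le r<r'\le1$, \eqref{cacc} and the Sobolev inequality give
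\[
(l'-l)^s|A_{l'}\cap B_r|^{s/s^*}\le C(M_1)(r'-r)^{-n}|A_l\cap B_{r'}|^{1-1/q}.
\]
De Giorgi's iteration finishes the proof.
\end{proof}

\begin{rema}\label{limit}
Suppose that $\Delta_{p_k(x)}u_k=f_k$, that $u_k\to v$ and $p_k\to p_0$ locally uniformly, and that $f_k\to0$ in $L^q_{\rm loc}$. By Lemma \ref{int}(1), $v-\phi$ cannot have a strict local maximum at a point where $\nabla\phi\neq0$ and $\Delta_{p_0}\phi<0$. The analogous statement holds for minima. So $v$ is a viscosity solution of $\Delta_{p_0}v=0$, and hence it is $p_0$-harmonic by \cite{JLM}.
\end{rema}

\section{Construction of barriers}

Up to and including Proposition \ref{barrier}, the data are given in $B_1$, $D(1)\le1$, $p_0=p(0)$ and $\mu\in[\lmin/2,2\lmax]$. We put
\[
\Lambda=\operatorname{diag}(1,\dots,1,p_0-1),\qquad\LL=\dv(\Lambda\nabla\,\cdot\,).
\]

We first introduce the space in which we work. For $v\in W^{1,s}_{\rm loc}(\overline\HH)$ and $x\in\overline\HH$, let $\xi_v(x,t)$ be the mean of $\nabla v$ over $B_t^+(x)$. Define
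\begin{gather*}
E_v(x,t)=\Big(t^{-N}\int_{B_t^+(x)}|\nabla v-\xi_v(x,t)|^s\Big)^{1/s},\\
[v]=\sup_{x}\frac{\|\nabla v\|_{L^s(B_1^+(x))}}{\delta(1)}
+\sup_x\sup_{0<t,r\le1}\frac1{\delta(t\vee r)}\fint_{B_r'}E_v(x+z,t)\,dz .
\end{gather*}
The horizontal averages are needed because $\delta$ need not be monotone.

Letting $r\to0$ gives $E_v(x,t)\le[v]\delta(t)$. If $[v]<\infty$, Campanato's summation over dyadic scales shows that $v\in C^1(\overline\HH)$ and
\begin{equation}\label{camp}
|\nabla v|\le C[v]D(1),\qquad|\nabla v(x)-\nabla v(y)|\le C[v]D(|x-y|).
\end{equation}
It also gives $|\xi_v(x,t)|\le C[v]\big(\delta(1)+\int_t^1\delta(\rho)\,d\rho/\rho\big)$. So, by \eqref{g1},
\begin{equation}\label{mean}
E_v(x,t)+|\xi_v(x,t)|\le C[v]\,t^{-\gamma}\delta(r)\qquad\text{for }t\le r\le1 .
\end{equation}
Taking $r=1$ and using Morrey's growth lemma, we get
\begin{equation}\label{sup}
\osc_{B_1^+}v\le C[v]\delta(1).
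\end{equation}
It is essential that \eqref{sup} contains $\delta(1)$ and not $D(1)$.

The next lemma controls the boundary quantity
\[
T_v(x,t)=t^{1-N}\min_{\xi'\in\R^{N-1}}\int_{B_t'(x')}|\nabla'v(\cdot,0)-\xi'|^2 .
\]

\begin{lemm}\label{trace}
Let $[v]<\infty$, $x\in\overline\HH$ and $0<t,r\le1$. Then
\begin{equation}\label{tr1}
\fint_{B_r'}T_v(x+z,t)\,dz\le C[v]^2D(1)\,\delta(t\vee r).
\end{equation}
Moreover, if $x_N<t/4$,
\begin{equation}\label{tr2}
t^{1-N}\int_{B_t'(x')}|\nabla'v-\xi_v'(x,t)|^2\le C\big(T_v(x,t)+E_v(x,t)^2\big).
\end{equation}
\end{lemm}

\begin{proof}
Let $v_t$ be the convolution of $v(\cdot,0)$ with a radial mollifier supported in $B_t'$. Let $z\in\partial\HH$. By the trace and Poincar\'e inequalities, there is an affine function $\ell$ with gradient $\xi_v(z,t)$ such that $\int_{B_t'(z)}|v-\ell|\le Ct^NE_v(z,t)$. Mollification preserves affine functions. Therefore, at the point $z$,
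\begin{equation}\label{moll}
t^{-1}|v_t-v_{t/2}|+|\nabla'v_t-\xi_v'(z,t)|+t|\nabla'^2v_t|\le CE_v(z,t).
\end{equation}
If $x_N<t/4$, it follows that $\nabla'v_{t/2}(x')$ is within $CE_v(x,t)$ of $\xi'_v(x,t)$. It is also within $CT_v(x,t)^{1/2}$ of the minimizer in $T_v(x,t)$. This proves \eqref{tr2}.

By Fubini's theorem, \eqref{tr1} follows if we prove, for every $r\le1$, that
\begin{equation}\label{tr3}
\int_{B_{2r}'(x')}|\nabla'v-\xi'|^2\le Cr^{N-1}[v]^2D(1)\delta(r),\qquad\text{where }\xi'=\nabla'v_r(x').
\end{equation}
Take $0\le\chi\le1$ supported in $B'_{3r}(x')$, with $\chi=1$ on $B_{2r}'(x')$ and $|\nabla'\chi|\le C/r$. Let $I(t)=\int\chi|\nabla'v_t-\xi'|^2$. By \eqref{moll}, $I(r)\le Cr^{N-1}[v]^2\delta(r)^2$. For $t\le r$ we integrate by parts and use \eqref{moll} and \eqref{camp}:
\begin{align*}
I(t/2)-I(t)&=-\int(v_{t/2}-v_t)\,\dv'\big[\chi(\nabla'v_{t/2}+\nabla'v_t-2\xi')\big]\\
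&\le C[v]\Big(\delta(t)+\frac trD(1)\Big)\int_{B'_{3r}(x')}E_v(z,t)\,dz\\
&\le Cr^{N-1}[v]^2\delta(r)\Big(\delta(t)+\frac trD(1)\Big).
\end{align*}
Summing over $t=2^{-j}r$, $j\ge0$, gives \eqref{tr3}.
\end{proof}

We now pass to hodograph variables. Let $h\in C^1(\overline\HH)$ satisfy
\begin{equation}\label{adm}
|\nabla h|\le\tfrac12\ \text{ in }\HH,\qquad|h|\le\tfrac14\ \text{ in }B^+_{1/2}.
\end{equation}
Define
\[
X(y)=(y',y_N+h(y)),\qquad\Phi(X(y))=\mu y_N .
\]
Then $X$ is bi-Lipschitz and $X(B_{1/2}^+)\subset B_1$. Moreover $|\nabla\Phi|\circ X=\mu S(\nabla h)$, where $S(\xi)=\sqrt{1+|\xi'|^2}/(1+\xi_N)$. Changing variables in the weak formulation, the equation $\Delta_{p(x)}\Phi=f$ becomes $\dv\mathcal A(p\circ X,\nabla h)=F$, where
\[
\mathcal A(p,\xi)=\mu^{p-p_0}S(\xi)^{p-2}\Big(\xi',-\frac{1+|\xi'|^2}{1+\xi_N}\Big),\qquad F=-\mu^{1-p_0}(1+h_N)\,f\circ X .
\]
Put
\[
G(p,\xi)=\Lambda\xi-e_N-\mathcal A(p,\xi),\qquad g(p,\xi')=1-\mu^{p-p_0}\sqrt{1+|\xi'|^2}.
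\]
These functions are smooth for $|\xi|\le1/2$. They vanish at $(p_0,0)$, together with their first derivatives in $\xi$, and $|\nabla_{\xi'}g|\le C|\xi'|$. Since $\mathcal A_N=(g-1)S^{p-1}$, we have
\begin{equation}\label{bc}
|\nabla\Phi|=\mu\quad\Longleftrightarrow\quad\mathcal A_N=g-1 .
\end{equation}

Fix $\zeta\in C_0^\infty(B_{1/2})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/3}$. Define
\[
J_h(\psi)=\int_\HH\zeta\,G(p\circ X,\nabla h)\cdot\nabla\psi-\int_\HH\zeta F\psi-\int_{\partial\HH}\zeta\,g(p\circ X,\nabla'h)\,\psi .
\]
Let $\psi^*(y)=\psi(y',-y_N)$. We denote by $w=\mathcal Th$ the solution of
\[
\int_{\R^N}\Lambda\nabla w\cdot\nabla\psi=J_h(\psi\pm\psi^*)\qquad\text{for all }\psi\in C_0^\infty(\R^N)
\]
given by convolution with the fundamental solution of $\LL$. There are two versions of $\mathcal T$. With the plus sign $w$ is even in $y_N$, and with the minus sign it is odd.

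\begin{lemm}\label{lin}
There is a universal $C_0$ such that, for both versions and every $h$ satisfying \eqref{adm},
\[
[\mathcal Th]\le C_0\,\Xi,\qquad\text{where }\ \Xi=1+(1+[h])^2D(1).
\]
\end{lemm}

\begin{proof}
Let $w=\mathcal Th$ and $\kappa=\delta(1)+\sup|\nabla h|$. By \eqref{camp}, $\kappa\le C(1+[h])D(1)$.

Let $w_1$ be the potential of $\dv V+\mathfrak m$, where $V\in L^s$ and the finite measure $\mathfrak m$ have compact support. The Calder\'on--Zygmund inequality and the condition $s<N/(N-1)$ give
\begin{equation}\label{cz}
\|\nabla w_1\|_{L^s(B_t(x))}\le C\|V\|_{L^s}+Ct^{N/s+1-N}|\mathfrak m|(\R^N).
\end{equation}

\smallskip
(i) \emph{The unit scale.} We have $|G|\le C(\delta(1)+\kappa|\nabla h|)$, $|g|\le C(\delta(1)+|\nabla'h|^2)$ and $\|\zeta F\|_{L^1}\le C\delta(1)$. Lemma \ref{trace} gives $\int_{B_1'}|\nabla'h|^2\le C[h]^2D(1)\delta(1)$. Hence, by \eqref{cz},
\begin{equation}\label{unit}
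\sup_x\|\nabla w\|_{L^s(B_1^+(x))}\le C\,\Xi\,\delta(1).
\end{equation}

\smallskip
(ii) \emph{One step of decay.} Let $x\in\overline\HH$, $t\le1$, $\theta\le1/8$ and $\xi=\xi_h(x,t)$. We claim that
\begin{equation}\label{step}
E_w(x,\theta t)\le C\theta E_w(x,t)+C_\theta R(x,t),
\end{equation}
where
\begin{gather*}
R(x,t)=R_0+\kappa E_h(x,t)+T_h(x,t)+t^{1-N}\int_{B_t^+(x)}\zeta|F|,\\
R_0=\osc_{B_t^+(x)\cap B_{1/2}}(p\circ X)+t\big(\delta(1)+\kappa|\xi|\big).
\end{gather*}

Choose $y_*\in B_t^+(x)\cap B_{1/2}$, and put $\zeta_*=\zeta(y_*)$ and $p_*=p(X(y_*))$. (If there is no such point, all the data vanish in $B_t^+(x)$, and we take $\zeta_*=0$.) In $B_t^+(x)$ we have
\[
\zeta G=\zeta_*G(p_*,\xi)+G_1,\qquad|G_1|\le C\big(R_0+\kappa|\nabla h-\xi|\big).
\]
On $B_t(x)\cap\partial\HH$, Taylor's formula gives
\[
\zeta g=\zeta_*g(p_*,\xi')+b\cdot(\nabla'h-\xi')+g_1,\qquad|g_1|\le C\big(R_0+|\nabla'h-\xi'|^2\big).
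\]
Here $b=\zeta_*\nabla_{\xi'}g(p_*,\xi')$ is a horizontal vector with $|b|\le C\kappa$.

The linear boundary term can be moved to the interior. Indeed, the field
\[
V=(h_N-\xi_N)\,b-\big(b\cdot(\nabla'h-\xi')\big)e_N
\]
is continuous and divergence free, so that
\[
\int_{\partial\HH}b\cdot(\nabla'h-\xi')\,\psi=\int_\HH V\cdot\nabla\psi,\qquad|V|\le C\kappa|\nabla h-\xi| .
\]
The two constant terms contribute only a multiple of $\int_{\partial\HH}\psi$ to $J_h(\psi)$.

Suppose that $x_N<t/4$, and let $B=B_{3t/4}(x',0)\subset B_t(x)$. Let $w_1$ be defined like $w$, with the data $\zeta G$, $\zeta F$, $\zeta g$ replaced by the restrictions to $B$ of $G_1-V$, $\zeta F$, $g_1$. By \eqref{cz}, \eqref{tr2} and the bound $E_h\le C\kappa$,
\[
\|\nabla w_1\|_{L^s(B)}\le Ct^{N/s}R(x,t).
\]
For a suitable constant $k$, which is zero in the odd case, $w_2=w-w_1-k|y_N|$ solves $\LL w_2=0$ in $B$.

Each first derivative $v$ of $w_2$ is an even or odd solution of $\LL v=0$. For every constant $k'$, such a function satisfies
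\[
t\sup_{B_{t/2}(x',0)}|\nabla v|\le C\fint_{B\cap\HH}|v-k'| .
\]
For even $v$ this is the interior gradient estimate. For odd $v$ one first bounds $|k'|$ by the right hand side, by testing $\LL v=0$ with an odd function $\psi$ such that $\int_{\partial\HH}\psi_N\neq0$. Since $B_{\theta t}(x)\subset B_{t/2}(x',0)$, \eqref{step} follows.

If $x_N\ge t/4$, the same argument applies in $B=B_{t/4}(x)$, with no boundary terms.

\smallskip
(iii) \emph{Iteration.} Fix $r\le1$ and put $\rho=t\vee r$. We claim that
\[
\fint_{B_r'}R(x+z,t)\,dz\le C\,\Xi\,\delta(\rho).
\]
For $R_0$ this follows from \eqref{g2}, \eqref{mean} and $t\delta(1)\le\delta(\rho)$. For $\kappa E_h$ it follows from the definition of $[h]$, and for $T_h$ from \eqref{tr1}. By Fubini's theorem, the average of the last term is at most $C\rho^{1-N}\int_{B^+_{2\rho}(x)}\zeta|F|$. This is at most $C\delta(\rho)$, by a change of variables, H\"older's inequality and \eqref{g2}.

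Let $Y(t)=\sup_x\delta(t\vee r)^{-1}\fint_{B_r'}E_w(x+z,t)\,dz$. By \eqref{step} and \eqref{g1},
\[
Y(\theta t)\le C\theta^{1-\gamma}Y(t)+C_\theta\,\Xi .
\]
Fix $\theta$ with $C\theta^{1-\gamma}\le1/2$. By \eqref{unit}, $Y\le C\,\Xi$ on $[\theta,1]$. Hence $Y\le C\,\Xi$ on $(0,1]$, uniformly in $r$.
\end{proof}

Fix $P\in C_0^\infty(\R^N)$, with universal bounds, such that
\[
P(y)=|y'|^2-\frac{N-1}{p_0-1}\,y_N^2\quad\text{in }B_1 .
\]
Then $\LL P=0$ in $B_1$ and $P_N=0$ on $B_1'$.

\begin{prop}\label{barrier}
There is a universal $K$ with the following property. Let $A\ge1$ and $|a|\le A\delta(1)$. Let $\tau$ be a continuous real functional on $\{v\in C(\overline{B_1'}):|v|\le K\delta(1)\}$ with $|\tau|\le A\delta(1)$. If $D(1)$ is small, depending on $A$, there is $w\in C^1(\overline\HH)$ with $|w|\le K\delta(1)$ in $B_1^+$ such that
\[
h=aP+w+\tau(w(\cdot,0))
\]
satisfies \eqref{adm}, $|\nabla h|\le CAD(1)$, and $\Delta_{p(x)}\Phi=f$ in $X(B_{1/3}^+)$. In addition, we can impose either one of the conditions
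\[
{\rm(D)}\quad w=0\ \text{ on }\partial\HH,\qquad\qquad{\rm(N)}\quad|\nabla\Phi|=\mu\ \text{ on }X(B_{1/3}').
\]
\end{prop}

\begin{proof}
Let $\mathcal K=\{w:w(0)=0,\ [w]\le2C_0\}$. By \eqref{camp}, this is a compact convex subset of $C^1_{\rm loc}(\overline\HH)$. By \eqref{sup}, its elements satisfy $|w|\le K\delta(1)$ in $B_1^+$, with $K$ universal.

For $w\in\mathcal K$ define $h$ as in the statement. Since $E_P(x,t)\le Ct$, we have $[h]\le CA$. If $D(1)$ is small, then \eqref{adm} holds and $\Xi\le2$. By Lemma \ref{lin}, $w\mapsto\mathcal Th-\mathcal Th(0)$ maps $\mathcal K$ into itself.

This map is continuous. Indeed, if $w_k\to w$ in $\mathcal K$, the terms $\zeta G$ and $\zeta g$ converge uniformly. The terms $\zeta F$ converge in $L^1$, because the maps $X_k$ are uniformly bi-Lipschitz and $f$ can be approximated in $L^1$ by continuous functions. So $\nabla\mathcal Th_k\to\nabla\mathcal Th$ in $L^s_{\rm loc}$, and hence locally uniformly by compactness. The Schauder--Tychonoff theorem gives a fixed point.

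At a fixed point,
\begin{equation}\label{wf}
\int_\HH\mathcal A\cdot\nabla\psi=-\int_\HH F\psi-\int_{\partial\HH}(g-1)\psi
\end{equation}
for all $\psi\in C_0^\infty(B_{1/3}^+)$. This is the equation for $\Phi$. The odd version of $\mathcal T$ gives (D). For the even version, \eqref{wf} holds for all $\psi\in C_0^\infty(B_{1/3})$. Since $\mathcal A(p\circ X,\nabla h)$ is continuous up to $\partial\HH$ and $F\in L^1$, we get $\mathcal A_N=g-1$ on $B_{1/3}'$. By \eqref{bc}, this is (N).
\end{proof}

We can now give the free boundary condition a macroscopic form, with an error of size $\delta(r)$. The next two statements are proved together.

\begin{prop}\label{slope}
There are universal $c_1,C_1$ such that the following holds. Let $u$ be a solution in $B_r(x_0)$, $r\le1$. Assume that $D(r)\le c_1$ and $\delta(r)\le\eta\le c_1$. Let $\ell$ be affine, with $\ell(x_0)=0$ and $\lmin/2\le|\nabla\ell|\le2\lmax$.
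\begin{enumerate}
\item[(a)] If $u\ge\ell$ in $B_r(x_0)$ and $|\nabla\ell|\ge\ls(x_0)+C_1\eta$, then $u\ge\ell+\eta r$ in $B_{c_1r}(x_0)$.
\item[(b)] If $u\le\ell^+$ in $B_r(x_0)$ and $|\nabla\ell|\le\ls(x_0)-C_1\eta$, then $u\le(\ell-\eta r)^+$ in $B_{c_1r}(x_0)$.
\end{enumerate}
\end{prop}

\begin{coro}\label{touch}
For $0<\kappa\le\lmin/2$ there is $\ep_\kappa>0$, depending only on $\kappa$ and universal constants, with the following property. Let $u$ be a solution in $B_r(z)$, with $r\le1$ and $D(r)\le\ep_\kappa$, and let $|e|=1$.
\begin{enumerate}
\item[(a)] If $u\ge(\ls(z)+\kappa)\langle x-z,e\rangle-\ep_\kappa r$ in $B_r(z)$, then $u(z)>0$.
\item[(b)] If $u\le\big((\ls(z)-\kappa)\langle x-z,e\rangle+\ep_\kappa r\big)^+$ in $B_r(z)$, then $u\equiv0$ near $z$.
\end{enumerate}
\end{coro}

\begin{proof}[Proof of Proposition \ref{slope} and Corollary \ref{touch}]
We may assume that $B_r(x_0)=B_1$ and $\ell=\mu_1x_N$. Adding $(\eta-\delta(1))t^\gamma$ to the gauge, we may also assume that $\delta(1)=\eta$. This increases $D(1)$ by at most $\eta/\gamma$. Upper signs refer to (a) and lower signs to (b).

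\smallskip
(i) \emph{The barrier.} Put
\[
b=1+\frac{N-1}{p_{\min}-1},\quad A=200\max\{1,K,1/\lmin\},\quad a=A\eta,\quad\mu=\mu_1(1\mp ba).
\]
If $C_1$ is large, then
\begin{equation}\label{gap}
\pm(\mu-\ls)\ge C_1\eta/2\quad\text{in }B_1 .
\end{equation}
In particular $\mu\in[\lmin/2,2\lmax]$.

Let $\mathcal C=\overline{B_{1/5}'}\times[-\frac12,\frac12]$. Let $Z=\mathcal C\cap\{u=0\}$ in case (a), and $Z=\mathcal C\cap\overline{\{u>0\}}$ in case (b). In both cases $\pm x_N\le0$ on $Z$. Define $\tau$ by
\[
\pm\tau(v)=\max\Big\{-\frac a{50},\ \sup_{x\in Z}\big[\pm(x_N-v(x'))-a|x'|^2\big]\Big\}.
\]
This functional is continuous, and $|\tau|\le a/50$ when $|v|\le K\eta$. If $c_1$ is small, Proposition \ref{barrier} provides $h=\pm aP+w+\tau$, with $|w|\le a/200$, and the corresponding $\Phi$. We will choose between (D) and (N) later.

Let $\Gamma=\{x_N=h(x',0)\}$, and extend $\Phi$ by zero below $\Gamma$. By the definition of $\tau$, inside $\mathcal C$ we have $u>0$ above $\Gamma$ in case (a), and $u=0$ on and below $\Gamma$ in case (b).

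For $y\in B_1^+$,
\begin{equation}\label{diff}
\pm(\ell-\Phi)(X(y))=\mu_1\big(aQ(y)\pm w(y)\pm\tau\big),\qquad Q=P+by_N,
\end{equation}
and $|y|^2\le Q(y)\le(1+b)|y|$. Let $\mathcal Q=B_{1/5}'\times(0,\frac15)\subset B_{1/3}^+$. On the top and on the lateral boundary of $\mathcal Q$ we have $Q\ge1/25$, so \eqref{diff} is positive there. The comparison principle in $X(\mathcal Q)\cap\{u>0\}$ now gives
\begin{equation}\label{comp}
\pm(u-\Phi)\ge0\quad\text{in }X(\mathcal Q)\text{ and in the part of }\mathcal C\text{ on or below }\Gamma .
\end{equation}

Suppose that $\pm\tau=-a/50$. For $|y|\le1/(200(1+b))$, the quantity \eqref{diff} is then at most $-\mu_1a/100\le-\eta$. Recall that $|h|\le C\eta$ and that $\ell$ is increasing in $x_N$. So, in a ball of universal radius, $\Phi\ge\ell+\eta$ in case (a) and $\Phi\le(\ell-\eta)^+$ in case (b). By \eqref{comp}, this is the conclusion.

Otherwise there is a point $z\in Z\cap\Gamma$. From $0\ge\pm z_N\ge a|z'|^2-a/40$ we get $|z'|<1/5$. So $z$ is a free boundary point, and \eqref{comp} holds in a neighborhood of $z$. It remains to exclude this contact.

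\smallskip
(ii) \emph{The proposition under the stronger assumption $D(r)\le\eta$.} We choose (D). Then $\Gamma$ is a paraboloid near $z$, and $\big||\nabla\Phi(z)|-\mu\big|\le C\eta$. For small $\kappa>0$ consider the smooth function
\[
\varphi=(1\mp\kappa)\,\Phi_N(z)\,\big(x_N-h(x',0)\big).
\]
It satisfies $\pm(\Phi-\varphi^+)\ge0$ near $z$, because $\Phi$ is $C^1$ up to $\Gamma$. Using Definition \ref{sol} and letting $\kappa\to0$, we get $\pm(|\nabla\Phi(z)|-\ls(z))\le0$. This contradicts \eqref{gap} if $C_1$ is large.

\smallskip
(iii) \emph{The corollary.} Let $\ell$ be the affine function in its statement, and let $x_0$ be the projection of $z$ onto $\{\ell=0\}$. Let $\eta=\min\{c_1,\kappa/(2C_1)\}$. If $\ep_\kappa$ is small, then (ii) applies in $B_{r/2}(x_0)$, $z\in B_{c_1r/2}(x_0)$, and $|\ell(z)|=\ep_\kappa r<\eta r/2$. Both assertions follow.

\smallskip
(iv) \emph{The proposition in general.} We choose (N). At a contact point $z$ we have
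\[
\Phi(x)=\big(\mu\langle x-z,e\rangle+o(|x-z|)\big)^+
\]
for some unit vector $e$. By \eqref{gap} and \eqref{comp}, Corollary \ref{touch} applies in small balls centered at $z$. It shows that $z\notin\fb$, a contradiction.
\end{proof}

\section{Flat free boundary points}

\begin{defi}
A solution $u$ in $B_r(x_0)$ is \emph{$\ep$-flat} there, in the direction of the unit vector $e$, if $x_0\in\fb$ and
\[
\ls(x_0)\big(\langle x-x_0,e\rangle-\ep r\big)^+\le u(x)\le\ls(x_0)\big(\langle x-x_0,e\rangle+\ep r\big)^+\quad\text{in }B_r(x_0).
\]
\end{defi}

We first identify the linearized problem. We use the half-relaxed limits of Barles and Perthame in place of the Harnack inequality at the free boundary of \cite{D}.

\begin{lemm}\label{blow}
Let $u_k$ be solutions in $B_1$, with data $f_k,p_k,\ls_k$ and gauges $\delta_k$, which are $\ep_k$-flat in the direction $e_N$. Assume that
\[
\ep_k\to0,\qquad D_k(1)\to0,\qquad\delta_k(1)/\ep_k\to0,\qquad p_k(0)\to p_0 .
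\]
Put $\lambda_k=\ls_k(0)$, $\Omega_k=B_1\cap\overline{\{u_k>0\}}$ and $w_k=(u_k-\lambda_kx_N)/\ep_k$. Then there is a solution $w$ of $\LL w=0$ in $B_1$, even in $x_N$ and with $|w|\le\lmax$, such that, for a subsequence,
\[
\sup_{\Omega_k\cap B_r}|w_k-w|\to0\quad\text{for every }r<1 .
\]
\end{lemm}

\begin{proof}
We have $|w_k|\le\lmax$ in $\Omega_k$. Every compact subset of $B_1^+$ lies in $\{u_k>0\}$ for large $k$. By Lemma \ref{int}(2), a subsequence of $w_k$ converges in $L^1_{\rm loc}(B_1^+)$ to some $w$. For $x\in B_1\cap\overline\HH$, let $\overline w(x)$ and $\underline w(x)$ be the upper and lower limits of $w_k(y)$ as $k\to\infty$ and $\Omega_k\ni y\to x$. These functions are upper and lower semicontinuous, respectively.

\smallskip
(i) \emph{$\overline w=\underline w$ a.e.} Let $x$ be a Lebesgue point of $w$ and let $\kappa>0$. We apply Lemma \ref{int}(2) to $u_k(x+ty)/t$, with $\ep=\kappa\ep_k/t$, an affine function $\phi$, and
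\[
W(y)=\frac{w_k(x+ty)-w(x)-\kappa}\kappa .
\]
The bound on $|W|$ does not depend on $t$. Moreover $\limsup_k|\{W>0\}|\to0$ as $t\to0$. Hence $\overline w(x)\le w(x)+2\kappa$. In the same way $\underline w(x)\ge w(x)-2\kappa$.

\smallskip
(ii) \emph{$\LL\overline w\ge0\ge\LL\underline w$ in $B_1^+$, in the viscosity sense.} Suppose that $\overline w-\varphi$ has a strict local maximum at $x$, with $\varphi$ smooth and $\LL\varphi(x)<0$. In a small ball $B$ centered at $x$ we have $\Delta_{p_k(0)}(\lambda_kx_N+\ep_k\varphi)\le0$ for large $k$. By Lemma \ref{int}(1),
\[
\sup_B(w_k-\varphi)\le\sup_{\partial B}(w_k-\varphi)+C\delta_k(1)/\ep_k .
\]
Letting $k\to\infty$ gives a contradiction. The argument for $\underline w$ is the same.

\smallskip
(iii) \emph{The boundary condition.} Suppose that $\overline w-\varphi$ has a local maximum, equal to zero, at $\bar x\in B_1'$, and that $\varphi_N(\bar x)=-2a<0$. Let $\varphi_1$ be the first order Taylor polynomial of $\varphi$ at $\bar x$. For small fixed $t$ and large $k$ we have $w_k\le\varphi_1+C_\varphi t^2$ in $\Omega_k\cap B_{2t}(\bar x)$. Thus
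\[
u_k\le\ell_k^+\ \text{ in }B_{2t}(\bar x),\qquad\ell_k=\lambda_kx_N+\ep_k(\varphi_1+C_\varphi t^2).
\]
Now $|\nabla\ell_k|=\lambda_k-2a\ep_k+O(\ep_k^2)$, and $\ell_k$ vanishes at some point $x_k\to\bar x$. Also $|\ls_k(x_k)-\lambda_k|+\delta_k(t)=o(\ep_k)$. So Proposition \ref{slope}(b) applies in $B_t(x_k)$, with $\eta=a\ep_k/C_1$. In the limit it gives
\[
\overline w(\bar x)\le\varphi(\bar x)+C_\varphi t^2-at/C_1,
\]
which is false for small $t$. Hence $\varphi_N(\bar x)\ge0$.

In the same way, Proposition \ref{slope}(a) gives $\varphi_N(\bar x)\le0$ at a local minimum $\bar x\in B_1'$ of $\underline w-\varphi$. Here we also need the following fact, valid if $\ep_k<t$ and $\ell$ is affine and increasing in $x_N$:
\begin{equation}\label{vert}
u_k\ge\ell\ \text{ in }\Omega_k\cap B_{2t}(\bar x)\quad\Longrightarrow\quad u_k\ge\ell\ \text{ in }B_{3t/2}(\bar x).
\end{equation}
To see it, move upwards from a point outside $\Omega_k$ until $\Omega_k$ is reached. This happens at height at most $\ep_k$, at a point where $\ell\le u_k=0$.

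\smallskip
(iv) \emph{Conclusion.} Extend $\overline w$ and $\underline w$ evenly. By (iii), if $\kappa>0$, no smooth function touches $\overline w+\kappa|x_N|$ from above at a point of $B_1'$. So this function is a viscosity subsolution in $B_1$, and letting $\kappa\to0$, so is $\overline w$. Likewise $\underline w$ is a supersolution.

The mean value inequalities for $\LL$, together with (i), give $\overline w\le\underline w$ everywhere. Therefore $\overline w=\underline w$ is a solution, and the convergence is uniform as stated.
\end{proof}

\begin{lemm}\label{improve}
There are universal $\theta\in(0,\frac14)$, $\ep_1$ and $C$ such that the following holds. Let $u$ be a solution in $B_r(x_0)$, $r\le1$, and assume that $\ep\le\ep_1$, $D(r)\le\ep_1$ and $\delta(r)\le\ep_1\ep$.
\begin{enumerate}
\item If $u$ is $\ep$-flat in $B_r(x_0)$ in the direction $e$, then it is $\theta^\gamma\ep$-flat in $B_{\theta r}(x_0)$ in a direction $\tilde e$ with $|\tilde e-e|\le C\ep$.
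\item Suppose that $u>0$ and $|u-\ell|\le\ep r$ in $B_r(x_0)$, where $\ell$ is affine and $\lmin/2\le|\nabla\ell|\le2\lmax$. Then $|u-\tilde\ell|\le\theta^{1+\gamma}\ep r$ in $B_{\theta r}(x_0)$, for an affine $\tilde\ell$ with $|\nabla\tilde\ell-\nabla\ell|\le C\ep$.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that (1) fails for every $\ep_1$, with $\theta$ and $C$ to be fixed below. After rescaling and rotating, we obtain a sequence as in Lemma \ref{blow}. The limit satisfies $w(0)=w_N(0)=0$, and its derivatives are universally bounded in $B_{1/2}$.

Let $\tilde e_k$ be the direction of $\lambda_ke_N+\ep_k\nabla w(0)$. This vector has length $\lambda_k+O(\ep_k^2)$, and $|\tilde e_k-e_N|\le C\ep_k$. In $\Omega_k\cap B_{2\theta}$,
\[
|u_k-\lambda_k\langle x,\tilde e_k\rangle|\le(C\theta^2+o(1))\ep_k\le\lambda_k\theta^{1+\gamma}\ep_k,
\]
if $\theta$ is universally small and $k$ is large. In view of \eqref{vert}, $u_k$ satisfies the conclusion of (1), a contradiction.

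The proof of (2) is the same, with $w_k=(u_k-\ell_k)/\ep_k$. In this case steps (i) and (ii) of Lemma \ref{blow} apply in the whole ball, and no reflection is needed.
\end{proof}

To treat one-sided flatness we need an almost sharp Lipschitz bound at small scales. Its proof adapts the blow-up argument which shows, for $p\equiv2$ and $\ls\equiv1$, that entire solutions satisfy $|\nabla u|\le1$ (see for instance \cite{KW}).

\begin{prop}\label{lip}
Let $u\le M$ be a solution in $B_R(x_0)$ with $u(x_0)=0$.
\begin{enumerate}
\item There are $K_0$ and $r_0>0$ such that $u\le K_0\dist(\cdot,\{u=0\})$ in $B_{r_0}(x_0)$.
\item For every $\sigma>0$ there is $\rho_\sigma>0$ such that, for $\rho\le\rho_\sigma$,
\begin{equation}\label{almost}
|u(x)-u(y)|\le\ls(x_0)|x-y|+\sigma\rho\qquad\text{for }x,y\in B_\rho(x_0).
\end{equation}
\end{enumerate}
The constants $K_0,r_0,\rho_\sigma$ depend only on $R$, $M$, the gauge and universal constants, and $\rho_\sigma$ also on $\sigma$.
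\end{prop}

\begin{proof}
(1) Let $x\in B_{r_0}(x_0)$ and $d=\dist(x,\{u=0\})>0$. The function $\tilde u(y)=u(x+dy)/d$ is positive in $B_1$ and vanishes at some $z\in\partial B_1$. Let $\phi=2\lmax\beta^{-1}(|y|^{-\beta}-1)$, with $\beta$ universal and so large that $\Delta_{p_0}\phi\ge0$ for all $p_0\ge p_{\min}$.

If $\tilde u(0)>K_0$ and $K_0$ is large, then \eqref{harnack}, applied to $u$, gives $\tilde u\ge\phi$ on $\partial B_{1/8}$. By Lemma \ref{int}(1), $\tilde u\ge\phi-C\delta(d)$ in $B_1\setminus B_{1/8}$. Outside $B_1$ this is trivial. Hence
\[
\tilde u\ge2\lmax\langle y-z,-z\rangle-C\big(t^2+\delta(d)\big)\quad\text{in }B_t(z).
\]
If $t$ and then $r_0$ are small, this contradicts Corollary \ref{touch}(a).

\smallskip
(2) Suppose that \eqref{almost} fails for a sequence of solutions and of radii tending to zero. Let $u_k$ be the corresponding rescalings to the unit ball. For a subsequence, the exponents and the slopes converge locally uniformly to constants $p_0$ and $\lambda_0$. Moreover $\dist(\cdot,\{u_k=0\})\to\dist(\cdot,Z)$ for a closed set $Z\ni0$.

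By (1) and the interior H\"older estimates, we may assume that $u_k\to v$ locally uniformly in $\R^N$, with $0\le v\le K_0\dist(\cdot,Z)$. By Remark \ref{limit}, $v$ is $p_0$-harmonic outside $Z$. So $v$ is Lipschitz, with constant $L=\sup_{\R^N\setminus Z}|\nabla v|$. Since \eqref{almost} fails, $L>\lambda_0$.

Let $\kappa=\min\{L-\lambda_0,\lmin/2\}$. Applying Corollary \ref{touch}(a) to $u_k$, we see that there are no $z\in Z$, $r>0$ and unit vector $e$ with
\begin{equation}\label{no}
v\ge(\lambda_0+\kappa)\langle x-z,e\rangle-\ep_\kappa r/2\quad\text{in }B_{2r}(z).
\end{equation}

Choose $y_j\notin Z$ with $|\nabla v(y_j)|\to L$, and let $d_j=\dist(y_j,Z)$. For a subsequence, $v(y_j+d_jx)/d_j\to\bar v$ and $(Z-y_j)/d_j\to\bar Z$, where $\dist(0,\bar Z)=1$. The function $\bar v\ge0$ is $L$-Lipschitz, vanishes on $\bar Z$ and is $p_0$-harmonic outside $\bar Z$. Moreover $\nabla\bar v(0)=Le$ for a unit vector $e$.

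Let $O$ be the component of $\R^N\setminus\bar Z$ that contains $0$. By the strong maximum principle for $\partial_e\bar v$, the set $\{\nabla\bar v=Le\}$ is open in $O$. So $\bar v$ coincides in $O$ with an affine function $\ell$ of gradient $Le$. Since $\ell\ge0$ in $O$ and $\ell=0$ on $\partial O$, we get $O=\{\ell>0\}$. Thus $\bar v\ge\ell^+$ and $\{\ell=0\}\subset\bar Z$. For large $j$ this yields \eqref{no} with $r=d_j$, a contradiction.
\end{proof}

\section{Regularity of the free boundary}

We begin with solutions that are flat on both sides. We denote by $\nu(x)$ the exterior unit normal to $\{u>0\}$.

\begin{theo}\label{two}
There are universal $\bar\ep$ and $C$ such that the following holds. Let $u$ be a solution which is $\ep$-flat in $B_\rho(x_0)$ in the direction $e$, with $\rho\le1$ and $\ep+D(\rho)\le\bar\ep$. Then $B_{3\rho/4}(x_0)\cap\fb$ is a $C^1$ graph in the direction $e$, $u$ is $C^1$ up to it, and $\nabla u=-\ls\nu$ on it. For $x,y\in B_{3\rho/4}(x_0)\cap\overline{\{u>0\}}$,
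\begin{gather}
|\nabla u(x)-\ls(x_0)e|\le C\big(\ep+D(\rho)\big),\label{e1}\\
|\nabla u(x)-\nabla u(y)|\le C\ep\Big|\frac{x-y}\rho\Big|^\gamma+CD(|x-y|).\label{e2}
\end{gather}
\end{theo}

\begin{proof}
We may assume that $B_\rho(x_0)=B_1$ and $e=e_N$. Put
\[
\psi(r)=\ep r^\gamma+\delta(r),\qquad\Psi(r)=\ep r^\gamma+D(r).
\]
By \eqref{g1}, $\theta^\gamma\psi(r)\le\psi(\theta r)$. So, if $C_2\ge1/\ep_1$ is universal and $\bar\ep$ is small, Lemma \ref{improve} can be iterated indefinitely, with flatness $C_2\psi(r)$ at scale $r$.

Let $z\in B_{7/8}\cap\fb$. Then $u$ is $C\psi(1/8)$-flat in $B_{1/8}(z)$. By Lemma \ref{improve}(1), for each $r\le1/8$ it is $C\psi(r)$-flat in $B_r(z)$, in some direction $e(z,r)$. These directions have a limit $e(z)$ as $r\to0$, and
\[
|e(z,r)-e(z)|\le C\Psi(r),\qquad|e(z)-e_N|\le C\Psi(1).
\]
In particular $|z_N-\tilde z_N|\le C\Psi(1)|z-\tilde z|$ for any two such points $z,\tilde z$. Every vertical line through $B_{3/4}'$ meets the free boundary. Hence the free boundary in $B_{3/4}$ is the graph of a Lipschitz function. This function is differentiable everywhere, and $\nu(z)=-e(z)$.

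Let $x\in B_{3/4}\cap\overline{\{u>0\}}$ and $d=\dist(x,\{u=0\})$. For $r\le1/16$ we define affine functions $\ell_{x,r}$ such that
\begin{equation}\label{aff}
|u-\ell_{x,r}|\le Cr\psi(r)\quad\text{in }B_r(x)\cap\{u>0\}.
\end{equation}
If $d<1/32$ and $r\ge d$, we take $\ell_{x,r}=\ls(z)\langle\,\cdot-z,e(z,2r)\rangle$, where $z$ is a free boundary point closest to $x$. If $d\ge1/32$ and $r\ge1/32$, we take $\ell_{x,r}(y)=\ls(0)y_N$. For the remaining radii we iterate Lemma \ref{improve}(2). The slopes stay in the admissible range, since they vary by at most $C\Psi(1)$ in total.

The gradients $\nabla\ell_{x,r}$ converge as $r\to0$, with error at most $C\Psi(r)$. The limit is $\nabla u(x)$ if $d>0$. If $d=0$ it is $\ls(x)e(x)$, which we also denote by $\nabla u(x)$. This proves \eqref{e1}.

By flatness, $B_r(x)\cap\{u>0\}$ contains a ball of radius $r/4$. If $r=|x-y|\le1/32$, we compare $\ell_{x,r}$ with $\ell_{y,2r}$ on that ball. By \eqref{aff}, their gradients differ by at most $C\psi(r)$. This proves \eqref{e2} for such points, and with it the continuity of $\nabla u$ up to the free boundary. For $|x-y|>1/32$, \eqref{e2} follows from \eqref{e1}.
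\end{proof}

Next we pass from one-sided to two-sided flatness. The barrier argument is modeled on the one in \cite{AC}.

\begin{lemm}\label{one}
There are universal $\sigma_0$ and $C$ such that the following holds. Let $u$ be a solution in $B_\rho(x_0)$, with $x_0\in\fb$, $\rho\le1$ and $D(\rho)\le\sigma\le\sigma_0$. Assume \eqref{almost}, and assume that $u=0$ where $\langle x-x_0,e\rangle\le-\sigma\rho$. Then $u$ is $C\sigma$-flat in $B_{\rho/2}(x_0)$ in the direction $e$.
\end{lemm}

\begin{proof}
We may assume that $B_\rho(x_0)=B_1$ and $e=e_N$. Put $\lambda=\ls(0)$ and $p_0=p(0)$. Using \eqref{almost} with $y=((1-2\sigma)x',-\sigma)$, we get $u\le(\lambda x_N+C_3\sigma)^+$. So $W=\lambda x_N+C_3\sigma-u$ is nonnegative in $\{u>0\}$.

\smallskip
(i) Let $y_0=e_N/4$. We claim that $W(\bar y)\le K_1\sigma$ at some $\bar y\in\overline{B_{1/8}(y_0)}$, with $K_1$ universal. Suppose not.

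Let $\psi=c(|x-y_0|^{-\beta}-4^\beta)$, normalized so that $\psi=1$ on $\partial B_{1/8}(y_0)$. We take $\beta$ so large that $\LL\psi\ge c'>0$ in the annulus $U=B_{1/4}(y_0)\setminus\overline{B_{1/8}(y_0)}$. Note that $\psi\le Cx_N$ in $U$, and that $\nabla\psi(0)=c_2e_N$ with $c_2>0$.

If $K_1\sigma$ is small, then $\phi=\lambda x_N+C_3\sigma-K_1\sigma\psi$ satisfies $\phi\ge0$ and $\Delta_{p_0}\phi\le0$ in $U$. Moreover $u\le\phi$ on $\partial(U\cap\{u>0\})$. By Lemma \ref{int}(1), $u\le\phi+C\sigma$ in $U\cap\{u>0\}$. The same holds in $\{u>0\}\setminus B_{1/4}(y_0)$, where $\psi\le0$. Therefore, for $t<1/16$,
\[
u\le\ell^+\ \text{ in }B_{2t},\qquad\ell=(\lambda-c_2K_1\sigma)x_N+C\sigma(1+K_1t^2).
\]
Let $\eta=c_2K_1\sigma/(2C_1)$. We fix $t$ small, and then $K_1$ large, so that $\ell(0)<\eta t$ and $\eta\ge\sigma$. If $\sigma_0$ is small, Proposition \ref{slope}(b) applies in the ball of radius $t$ centered at the zero of $\ell$ on the $x_N$ axis. It gives $u\equiv0$ near $0$, a contradiction.

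\smallskip
(ii) If $\sigma_0$ is small, then $u$ is $\bar\ep/2$-flat in $B_1$. Indeed, consider a sequence of such solutions with $\sigma\to0$. By \eqref{almost}, a subsequence converges uniformly to a Lipschitz function $v\le\lambda_0x_N^+$, where $\lambda_0$ is the limit of $\lambda$. By Remark \ref{limit}, $v$ solves the limiting homogeneous equation in $\{v>0\}$.

By (i), the relatively closed set $B_1^+\cap\{v=\lambda_0x_N\}$ is not empty. At its points $\nabla v=\lambda_0e_N\ne0$, so it is also open by the strong maximum principle. Thus $v=\lambda_0x_N^+$, which proves the assertion.

\smallskip
(iii) By Theorem \ref{two}, $\nabla u$ is close to $\lambda e_N$ in $B_{3/4}\cap\{x_N>1/16\}$. In this set $W\ge0$ solves the uniformly elliptic linear equation
\[
\dv(\mathsf A\nabla W)=\dv\big(\mathbf a(x,\lambda e_N)-\mathbf a(0,\lambda e_N)\big)-f,
\]
where $\mathsf A=\int_0^1\nabla_\xi\mathbf a(x,\nabla u+t\nabla W)\,dt$. The field on the right is bounded by $C\sigma$, and $\|f\|_{L^q}\le\sigma$ with $q>N/2$.

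By (i) and the Harnack inequality \cite[Theorems 8.17 and 8.18]{GT}, $W\le C\sigma$ on $B_{1/2}'\times\{\frac12\}$. For $x\in B_{1/2}$, \eqref{almost} now gives
\[
u(x)\ge u(x',\tfrac12)-\lambda(\tfrac12-x_N)-\sigma\ge\lambda x_N-C\sigma .\qedhere
\]
\end{proof}

We arrive at our main result. Condition \eqref{oneflat} is the one denoted by $F(\sigma,1;\infty)$ in \cite{AC,LW}.

\begin{theo}\label{main}
Let $p$ and $\ls$ be Dini continuous and $f\in L^{N,1}$ or, more generally, let the data have a gauge $\delta$. Let $u\le M$ be a solution of \ref{P} in $B_R(x_0)$, with $x_0\in\fb$.

There are universal constants $\bar\sigma$ and $C$ and, for each $\sigma\in(0,\bar\sigma]$, a radius $\rho_\sigma>0$, such that the following holds. If $\rho\le\rho_\sigma$ and, for a unit vector $\nu_0$,
\begin{equation}\label{oneflat}
u=0\quad\text{in }B_\rho(x_0)\cap\{\langle x-x_0,\nu_0\rangle\ge\sigma\rho\},
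\end{equation}
then $B_{\rho/4}(x_0)\cap\fb$ is a $C^1$ graph in the direction $\nu_0$. The function $u$ is $C^1$ up to this graph and $|\nabla u|=\ls$ on it. For $x,y$ on the graph,
\begin{equation}\label{normal}
|\nu(x)-\nu(y)|\le C\sigma\Big|\frac{x-y}\rho\Big|^\gamma+C\int_0^{|x-y|}\delta(t)\,\frac{dt}t .
\end{equation}
The radius $\rho_\sigma$ depends only on $\sigma$, $R$, $M$, the gauge and universal constants.
\end{theo}

\begin{proof}
Take $\rho_\sigma\le1$ as in Proposition \ref{lip}, and so small that $D(\rho_\sigma)\le\sigma$. By Lemma \ref{one}, $u$ is $C\sigma$-flat in $B_{\rho/2}(x_0)$ in the direction $-\nu_0$. If $\bar\sigma$ is small, Theorem \ref{two} applies. Since $\nu=-\nabla u/|\nabla u|$, \eqref{normal} follows from \eqref{e2}.
\end{proof}

\begin{coro}\label{hold}
Assume \eqref{holder}, and take $\gamma=\alpha$ and $\delta(r)=Lr^\alpha$. Then the graph in Theorem \ref{main} is $C^{1,\alpha}$, $u$ is $C^{1,\alpha}$ up to it, and
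\[
|\nu(x)-\nu(y)|\le C\sigma\Big|\frac{x-y}\rho\Big|^\alpha,\qquad\alpha=\min\Big\{\alpha_p,\ \alpha^*,\ 1-\frac Nm\Big\}.
\]
\end{coro}

\begin{proof}
In this case $D(|x-y|)=D(\rho)(|x-y|/\rho)^\alpha$ and $D(\rho)\le\sigma$.
\end{proof}

\begin{rema}
Proposition \ref{lip} is proved by compactness and gives no rate for $\rho_\sigma$. It is not needed if one knows that $|\nabla u|\le\ls(x_0)+\sigma/2$ in $B_\rho(x_0)$, because \eqref{almost} is then immediate. Under the hypotheses of \cite[Theorems 4.1 and 4.2]{LW}, the gradient estimates of \cite[Section 3]{LW} give this bound as soon as $C\rho^\beta\le\sigma$, for suitable $C$ and $\beta>0$. So in that setting $\rho_\sigma$ can be taken to be a multiple of a power of $\sigma$, as it is there.
\end{rema}

Recall that $x_0$ belongs to the reduced free boundary $\partial_{\rm red}\{u>0\}$ if the blow-ups of $\{u>0\}$ at $x_0$ converge in measure to a half-space $\{\langle x,\nu_0\rangle<0\}$.

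\begin{theo}\label{red}
Let $u$ be a solution in $\Omega$ and let $x_0\in\Omega\cap\partial_{\rm red}\{u>0\}$. Assume that, for some $c_0>0$, $\sup_{B_r(y)}u\ge c_0r$ for all small $r$ and all $y\in\fb$ close to $x_0$. (This holds for the weak solutions of \cite{LW}, by definition.) Then, near $x_0$, the free boundary is $C^1$ under \eqref{dini} and $C^{1,\alpha}$ under \eqref{holder}. The function $u$ has the same regularity up to it.
\end{theo}

\begin{proof}
By Theorem \ref{main} it suffices to verify \eqref{oneflat} with $\sigma=\bar\sigma$ for small $\rho$. We argue as in \cite[Section 3]{LW}. Suppose that the cap in \eqref{oneflat} contains a free boundary point $y$. Then $u\ge c_0\sigma\rho/2$ at some point of $\overline{B_{\sigma\rho/2}(y)}$. By Proposition \ref{lip}(1), the set $B_{2\rho}(x_0)\cap\{u>0\}\cap\{\langle x-x_0,\nu_0\rangle>0\}$ contains a ball of radius comparable to $\rho$. For small $\rho$ this contradicts the definition of $\nu_0$.

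So either $u>0$ in the whole cap or $u=0$ there. The first alternative is excluded for the same reason.
\end{proof}

\section{Optimality of the assumptions}

\begin{theo}\label{sharp}
Let $N\ge2$. In each of the cases below there is a Lipschitz solution near $0\in\fb$ which is $\ep(r)$-flat in $B_r$, with $\ep(r)\to0$ as $r\to0$, and which has the stated property.
\begin{enumerate}
\item Let $\omega_0$ be a concave modulus with $\int_0^1\omega_0(t)\,dt/t=\infty$. The free boundary is not $C^1$ in any neighborhood of $0$, and
\begin{enumerate}
\item $p\equiv2$, $\ls\equiv1$, and $f\in L^{N,t}$ for every $t>1$; or
\item $\ls\equiv2$, $f\in L^{N,1}$, and $p$ has modulus $C\omega_0$; or
\item $p\equiv2$, $f\in L^{N,1}$, and $\ls$ has modulus $C\omega_0$.
\end{enumerate}
\item Let $0<\alpha<1$. The free boundary is not $C^{1,\beta}$ near $0$ for any $\beta>\alpha$, and
\begin{enumerate}
\item $p\equiv2$, $\ls\equiv1$, and $f\in L^m$ whenever $1-N/m<\alpha$; or
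\item $\ls\equiv2$, $p\in C^\alpha$, and $f\in L^m$ whenever $1-N/m<2\alpha$; or
\item $p\equiv2$, $\ls\in C^\alpha$, and $f\in L^m$ whenever $1-N/m<2\alpha$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{proof}
We work in a small ball, and we write $r=|x|$ and $\partial=r\,d/dr$. In case (2) let $\omega=\omega_0=\kappa=r^\alpha$.

In case (1) let $\alpha=0$ and $\kappa=1/\log(1/r)$. The decreasing function $a(t)=\min\{\omega_0(e^{-t}),1/t\}$ is not integrable at infinity. Otherwise $ta(t)\to0$, and $a(t)$ would equal $\omega_0(e^{-t})$ for large $t$. We define $\omega(e^{-t})=\int a(t\tau)\chi(\tau)\,d\tau$, where $\chi\in C_0^\infty(1,2)$ is a probability density. Then $a(2t)\le\omega(e^{-t})\le a(t)$, so that $\int_0\omega\,dr/r=\infty$. Also $|\partial^j\omega|\le Ca(t)/t^j$ for $j=1,2$.

In both cases
\[
\omega\le\kappa,\qquad\omega+|\partial\omega|\le C\omega_0,\qquad|\partial\omega-\alpha\omega|+|\partial^2\omega-\alpha^2\omega|\le C\kappa^2 .
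\]
Choose $\Theta(r)$ with $\partial\Theta=\omega$, taking $\Theta=r^\alpha/\alpha$ in case (2). We rotate each sphere by setting
\[
y_1=x_1\cos\Theta+x_N\sin\Theta,\qquad y_N=-x_1\sin\Theta+x_N\cos\Theta,
\]
and $y_i=x_i$ for the other indices. On $\{y_N=0\}$ we have $|\nabla y_N|=J:=(1+\omega^2y_1^2/r^2)^{1/2}$. Moreover
\[
\Delta y_N=-r^{-2}\big((\partial\omega+N\omega)y_1+\omega^2y_N\big).
\]
Hence, away from the origin, $U=y_N/J$ satisfies
\begin{equation}\label{U}
|\nabla U|=1\ \text{ on }\{y_N=0\},\qquad\Delta U=-(N+\alpha)\frac{\omega y_1}{r^2}+O\Big(\frac{\kappa^2}r\Big).
\end{equation}
In all the examples $\{u>0\}=\{y_N>0\}$. We define $f=\Delta_{p(x)}u$ in this set and $f=0$ elsewhere.

\smallskip
(a) Take $u=U^+$. Then $|f|\le C\kappa/r$, which has the stated integrability.

\smallskip
(b) For $y_N\ge0$, $y\ne0$, let
\[
b(y)=-(N+\alpha)\,y_1\int_{y_N}^\infty(|y'|^2+t^2)^{(\alpha-2)/2}\,dt .
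\]
This function is smooth and homogeneous of degree $\alpha$, and $b_N=(N+\alpha)y_1|y|^{\alpha-2}$. We extend it to a smooth homogeneous function on $\R^N\setminus\{0\}$. Take $u=2U^+$ and $p=2+\omega r^{-\alpha}b(y)/\log2$. We have $|\nabla u|=2+O(\kappa)$ and $|\nabla^2u|\le C\kappa/r$ in $\{u>0\}$. Therefore
\begin{align*}
|\nabla u|^{2-p}\Delta_{p(x)}u&=\Delta u+\log|\nabla u|\,\langle\nabla p,\nabla u\rangle+O(\kappa^2/r)\\
&=2\Delta U+2\omega r^{-\alpha}b_N(y)+O(\kappa^2/r).
\end{align*}
By \eqref{U}, $|f|\le C\kappa^2/r$.

\smallskip
(c) There is a function $k$, homogeneous of degree $1+\alpha$ and smooth in $\overline\HH\setminus\{0\}$, such that
\[
\Delta k=(N+\alpha)y_1|y|^{\alpha-2}\ \text{ in }\HH,\qquad k=0\ \text{ on }\partial\HH .
\]
Indeed, among functions odd in $y_1$, the first Dirichlet eigenvalue of the hemisphere is $2N>(1+\alpha)(N-1+\alpha)$. We extend $k$ as we did $b$. Take
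\[
u=U+\omega r^{-\alpha}k(y)\ \text{ in }\{y_N>0\},\qquad\ls=1+J\omega r^{-\alpha}k_N(y).
\]
Since $|k|\le Cr^\alpha y_N$, $u$ is positive in $\{y_N>0\}$. We have $|\nabla u|=\ls$ on $\{y_N=0\}\setminus\{0\}$. By \eqref{U}, again $|f|\le C\kappa^2/r$.

\smallskip
The function $\kappa^2/r$ belongs to $L^{N,1}$ in case (1), and to $L^m$ for $1-N/m<2\alpha$ in case (2). The functions $p-2$ in (b) and $\ls-1$ in (c) are bounded by $C\omega_0(r)$, and their gradients by $C\omega_0(r)/r$. So they have modulus $C\omega_0$.

Let $e(r)=-\sin\Theta(r)\,e_1+\cos\Theta(r)\,e_N$. In all the examples,
\[
u=\big(\ls(0)\langle x,e(r)\rangle+o(r)\big)^+\quad\text{in }B_r .
\]
This gives the flatness, and also Definition \ref{sol}(2) at the origin. At the other free boundary points that condition holds classically.

At free boundary points on $\partial B_r$ we have $\nu=-e(r)+O(\omega)$. In case (1), $\Theta\to-\infty$, so $\nu$ has no limit at $0$. In case (2), the free boundary contains the curve $r(\cos\Theta\,e_1+\sin\Theta\,e_N)$, along which $x_N\sim x_1^{1+\alpha}/\alpha$. So it is not $C^{1,\beta}$ for $\beta>\alpha$.
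\end{proof}

\section{Application to a singular perturbation problem}

Let $\beta$ be a Lipschitz function, positive in $(0,1)$ and zero elsewhere, and let $\beta_\ep(t)=\beta(t/\ep)/\ep$. Consider nonnegative solutions of
\[
\Delta_{p_j(x)}u_j=\beta_{\ep_j}(u_j)+f_j\quad\text{in }\Omega,\qquad\ep_j\to0 .
\]
Assume that the exponents $p_j$ take values in $[p_{\min},p_{\max}]$ and are uniformly Lipschitz. Assume also that $u_j\to u$ and $p_j\to p$ locally uniformly, and that $f_j\rightharpoonup f$ weakly-$*$ in $L^\infty(\Omega)$.

Suppose that $u$ is locally uniformly nondegenerate on its free boundary. Suppose also that, at each free boundary point, one of the two conditions on the zero set in \cite[Definitions 5.2 and 5.3]{LW} holds. Lederman and Wolanski proved (\cite{LW2}, see \cite[Theorem 5.1]{LW}) that $u$ is then a weak solution of \ref{P}, with
\[
\ls(x)=\Big(\frac{p(x)}{p(x)-1}\int\beta\Big)^{1/p(x)} .
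\]
Their regularity result for such limits \cite[Theorem 5.2]{LW} requires in addition that $f\in W^{1,q}$ and $p\in W^{2,q}$. These two assumptions can be dropped.

\begin{theo}
Let $u$ be a limit function as above, and let $x_0\in\Omega\cap\partial_{\rm red}\{u>0\}$. For every $\alpha<1$, the free boundary is $C^{1,\alpha}$ near $x_0$, $u$ is $C^{1,\alpha}$ up to it, and $|\nabla u|=\ls$ on it.
\end{theo}

\begin{proof}
The functions $p$ and $\ls$ are locally Lipschitz and $f$ is bounded. So \eqref{holder} holds near $x_0$ with any $\alpha<1$. We conclude by Remark \ref{weak} and Theorem \ref{red}.
\end{proof}

\end{document}
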